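# Optimal bounds for the difference between the Weil height and the Néron–Tate height on abelian varieties over $\overline{\mathbf Q}$

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* 11G50, 11G10, 11F46, 14K25

**Abstract.** Let $h$ and $\hat h$ be the Weil and Néron–Tate heights on a polarized abelian variety of dimension $g$ over $\overline{\mathbf Q}$, embedded by theta functions of level 4. We prove that $h-\hat h$ lies between $\frac14h(0)$ and $h(0)$, up to $4g\log 2$. Both coefficients are optimal in every dimension. We then prove that on a general principally polarized abelian variety of large dimension the difference is almost constant: outside a hypersurface of the moduli space, it equals $\bigl(1+O(g^{-1/2}\log^2 g)\bigr)h(0)+O_g(1)$ at every algebraic point.

## 1. Introduction

Let $A$ be an abelian variety of dimension $g$ over $\overline{\mathbf Q}$, mapped to projective space by theta functions. The resulting Weil height $h$ stays within a bounded distance of the Néron–Tate height $\hat h$. We ask how the infimum and the supremum of $h-\hat h$ depend on $A$, whose size is measured by the theta height $h(0)$.

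For elliptic curves in Weierstrass form, Bruin [1] gave an algorithm for both extrema, following work of Silverman [17] and of Cremona, Prickett and Siksek [3], among others. In higher dimension, bounds linear in $h(0)$ go back to Manin and Zarhin [11]. The explicit bound of David and Philippon [4] has the shape $4^{g+1}h(0)+3g\log2$. Pazuki [14, Theorem 5.6], following Bost and David, gives a comparison involving the Faltings height.

We prove two results.

- Theorem 2.3 determines the best coefficients of $h(0)$ valid for all $A$. They depend neither on the dimension nor on the degree of the polarization.
- Theorem 2.4 shows that the typical behaviour in large dimension is different. The infimum and the supremum are both asymptotic to $h(0)$, so that $h(P)-h(0)$ approximates $\hat h(P)$ uniformly in $P$.

The second result rests on the construction of a Siegel cusp form that decays quickly in every direction towards the boundary. We extend a dimension count of Tai [18] to Fourier–Jacobi coefficients of every rank, and combine it with the reverse Minkowski theorem of Regev and Stephens-Davidowitz [16].

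### 1.1. Notation

We fix an embedding $\overline{\mathbf Q}\subset\mathbf C$ and put $\gamma=g\log 2$. For a symmetric matrix $Q$ we write $Q[x]={}^txQx$. The Siegel half-space is $\mathfrak H_g$, and $\Gamma_g=\mathrm{Sp}_{2g}(\mathbf Z)$. The moduli space of principally polarized abelian varieties is $\mathcal A_g$.

For a place $v$ of a number field $K$, we use:

- $|\ |_v$, the absolute value extending the usual one on $\mathbf Q_v$;
- $\mathbf C_v$, the completion of an algebraic closure of $K_v$;
- $\epsilon_v=[K_v:\mathbf Q_v]/[K:\mathbf Q]$.

The norm of a vector is the maximum norm at finite places and the Euclidean norm at infinite places. The height of $x\in\mathbf P^N(K)$ is $\sum_v\epsilon_v\log\|x\|_v$.

### 1.2. Heights

Choose a polarization of $A$, of any type $\delta=\mathrm{diag}(\delta_1,\dots,\delta_g)$. Write $A(\mathbf C)=\mathbf C^g/(\delta\mathbf Z^g+\tau\mathbf Z^g)$ accordingly, with $\tau\in\mathfrak H_g$. For $n$ a power of 2 and $a\in G_n=(n\delta)^{-1}\mathbf Z^g/\mathbf Z^g$, put
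$$\theta^n_a(z)=\sum_{m\in a+\mathbf Z^g}\exp\bigl(\pi in\,\tau[m]+2\pi in\,{}^tmz\bigr).$$
These functions form a basis of $H^0(A,L^n)$, where $L$ is a symmetric line bundle defining the polarization.

For $n\ge2$ they give a morphism $\Theta_n=(\theta^n_a)_a$ to projective space. It is defined over $\overline{\mathbf Q}$ (see §2.1) and is an embedding for $n\geq4$. We set
$$h_n(P)=h(\Theta_n(P)),\qquad \hat h_n(P)=\lim_{j\to\infty}4^{-j}h_n(2^jP),$$
and
$$\Delta_n=h_n-\hat h_n,\qquad H_n=h_n(0)=\Delta_n(0),\qquad D_n=H_n-\inf_{A(\overline{\mathbf Q})}\Delta_n .$$
All statements below hold for every choice of $\tau$.

## 2. The difference $h-\hat h$

### 2.1. Local heights

We rigidify $L$ at the origin by its analytic trivialization. Being symmetric, the rigidified bundle has a unique model over $\overline{\mathbf Q}$.

Consider the operators $F(z)\mapsto F(z+m/n)$, for $m\in\mathbf Z^g$, and
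$$F(z)\mapsto \exp(\pi in\tau[a]+2\pi in\,{}^taz)\,F(z+\tau a),\qquad a\in G_n .$$
They are elements of finite order of the theta group of $L^n$ [13], so they are defined over $\overline{\mathbf Q}$. The function $\theta_0^n$ spans the invariants of the first family, and the second family sends it to the $\theta^n_a$. Hence there is $c_n\in\mathbf C^\times$ such that all the $\theta^n_a/c_n$ are defined over $\overline{\mathbf Q}$.

Substituting $(m,m')=(u+u',u-u')$ in a product of two theta series gives the addition formula
$$\theta^n_r(z+w)\,\theta^n_s(z-w)=\sum_{\substack{a,b\in G_{2n}\\ a+b=r,\ a-b=s}}\theta^{2n}_a(z)\,\theta^{2n}_b(w).\tag{2.1}$$
The sum has $2^g$ terms. This formula shows that $c_n/c_{2n}$ is algebraic. We may therefore take all the $c_n$ equal to one number $c_A$.

Let $K$ be a number field over which the objects under consideration are defined. Give $L$ its canonical metrics $\|\ \|_v$ [19]. The isomorphisms of rigidified bundles implicit in (2.1) are then isometries. For $P\in A(\mathbf C_v)$, put
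$$\phi_{n,v}(P)=\log\bigl\|(\theta^n_a/c_A)_a\bigr\|_v(P),\qquad \ell_v(P)=\log\|\theta^1_0/c_A\|_v(P).$$
For $n\ge2$ the function $\phi_{n,v}$ is continuous and bounded, and it vanishes for almost all $v$. We have
$$\Delta_n(P)=\sum_v\epsilon_v\phi_{n,v}(P)\qquad\text{for }P\in A(K).\tag{2.2}$$
This formula is compatible with extension of $K$.

Let $\mu_v$ be the canonical probability measure on the analytification of $A$ over $\mathbf C_v$. It is the Haar measure of $A(\mathbf C)$ at an infinite place, and that of the skeleton at a finite place [6]. It is preserved by translations by $A(\mathbf C_v)$ and by multiplication by non-zero integers.

The function $\ell_v$ is $\mu_v$-integrable, and
$$\sum_v\epsilon_v\int\ell_v\,d\mu_v\ \ge\ 0 .\tag{2.3}$$
Indeed, by [2] this sum is a positive multiple of the Néron–Tate height of the divisor of $\theta^1_0$, which is non-negative [19].

### 2.2. Consequences of the addition formula

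At infinite places put $\alpha_v=\beta_v=\gamma/2$. At finite places put $\alpha_v=0$ and $\beta_v=-2g\log|2|_v$. Then
$$\sum_v\epsilon_v\alpha_v=\gamma/2,\qquad \sum_v\epsilon_v\beta_v=5\gamma/2 .$$

**Lemma 2.1.** *Let $n\ge2$ be a power of 2. For all $P,Q\in A(\mathbf C_v)$, we have:*

(a) $\phi_{n,v}(P+Q)+\phi_{n,v}(P-Q)\le\phi_{2n,v}(P)+\phi_{2n,v}(Q)+\alpha_v$;

(b) $2\phi_{2n,v}(P)\le\phi_{n,v}(2P)+\phi_{n,v}(0)+\beta_v$;

(c) $\ell_v(P+Q)+\ell_v(P-Q)\le\phi_{2,v}(P)+\phi_{2,v}(Q)$.

*Proof.* At finite places, (a) and (c) follow from (2.1) and the ultrametric inequality. At infinite places they follow from the Cauchy–Schwarz inequality. For (a), one notes that a pair $(a,b)$ occurs in (2.1) for at most one pair $(r,s)$. For (c), one uses the special case
$$\theta^1_0(z+w)\,\theta^1_0(z-w)=\sum_{\eta\in B}\theta^2_\eta(z)\,\theta^2_\eta(w),\qquad B=\tfrac12\mathbf Z^g/\mathbf Z^g .\tag{2.4}$$

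We turn to (b). Since $n$ is even, $B$ is contained in $G_n$. For $a\in G_{2n}$ and a character $\chi$ of $B$, put $U_{a,\chi}=\sum_{\eta\in B}\chi(\eta)\theta^{2n}_{a+\eta}$. If $a\equiv b\pmod{G_n}$, then (2.1) gives
$$U_{a,\chi}(z)\,U_{b,\chi}(z)=\sum_{\eta\in B}\chi(\eta)\,\theta^n_{a+b+\eta}(2z)\,\theta^n_{a-b+\eta}(0).$$
At a finite place, take $a=b$ and use $\theta^{2n}_a=2^{-g}\sum_\chi U_{a,\chi}$.

At an infinite place, sum the squared absolute values over $\chi$, $a$ and $b$. Parseval's identity gives
$$\sum_\chi\ \sum_{C\in G_{2n}/G_n}\Bigl(\sum_{a\in C}|U_{a,\chi}(z)|^2\Bigr)^2=8^g\,\|\Theta_n(2z)\|^2\,\|\Theta_n(0)\|^2 .$$
There are $4^g$ inner sums on the left, and their total is $4^g\|\Theta_{2n}(z)\|^2$. The left side is therefore at least $4^g\|\Theta_{2n}(z)\|^4$, which proves (b). ∎

**Corollary 2.2.** *For every power of two $n\ge2$, we have*
$$\Bigl|D_n-\frac2nD_2\Bigr|\le3\gamma\Bigl(1-\frac2n\Bigr),\qquad -\frac\gamma4\log_2\frac n2\le H_n-H_2\le\frac{5\gamma}4\log_2\frac n2 .$$

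*Proof.* Summing (a) with $Q=P$ and (b) over all places, we get
$$-\frac\gamma4\le\Delta_{2n}(P)-\frac{\Delta_n(2P)+H_n}2\le\frac{5\gamma}4 .$$
Taking $P=0$ bounds $H_{2n}-H_n$. Taking the infimum over $P$ then gives $|D_{2n}-D_n/2|\le3\gamma/2$. The result follows by induction. ∎

### 2.3. The main theorems

**Theorem 2.3.** *Let $A$ be a polarized abelian variety of dimension $g$ over $\overline{\mathbf Q}$, and let $n\ge2$ be a power of 2. For every $P\in A(\overline{\mathbf Q})$, we have*
$$\Bigl(1-\frac3n\Bigr)h_n(0)-4g\log2\ \le\ h_n(P)-\hat h_n(P)\ \le\ h_n(0)+2g\log2 .$$
*For each $g$ and $n$, neither coefficient of $h_n(0)$ can be improved.*

*Proof.* Put $\psi_v=\phi_{n,v}-\phi_{n,v}(0)$ and $\kappa_v=\alpha_v+\beta_v$, so that $\sum_v\epsilon_v\kappa_v=3\gamma$. Parts (a) and (b) of Lemma 2.1 give
$$\psi_v(P+Q)+\psi_v(P-Q)\le\tfrac12\psi_v(2P)+\tfrac12\psi_v(2Q)+\kappa_v .\tag{2.5}$$
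Taking $Q=0$, we find $\sup\psi_v\le\frac23\kappa_v$. By (2.2), this proves the upper bound.

For the lower bound, suppose first that $n=2$. Put $m_v=\inf\psi_v$ and $M_v=\int\psi_v\,d\mu_v$. For fixed $P$, both (2.5) and Lemma 2.1(c) extend by continuity to all points $Q$ of the analytification. We integrate them against $\mu_v$ and take the infimum over $P$. This gives
$$3M_v\le m_v+2\kappa_v,\qquad 2\int\ell_v\,d\mu_v\le m_v+M_v+2\phi_{2,v}(0).\tag{2.6}$$
Eliminating $M_v$, summing over $v$ and using (2.3), we obtain
$$0\le\frac43\sum_v\epsilon_vm_v+2\gamma+2H_2 .$$
Hence
$$D_2\le\tfrac32(H_2+\gamma).\tag{2.7}$$
For general $n$, Corollary 2.2 now gives
$$D_n\le\frac3nH_n+3\gamma+\frac{3\gamma}n\Bigl(\frac14\log_2\frac n2-1\Bigr)\le\frac3nH_n+4\gamma .$$

The upper coefficient is attained at $P=0$. The lower one is attained by products of elliptic curves, as we show in §6. ∎

*Remark.* The first inequality in (2.6) is an analogue for theta functions of a theorem of Magazinov [10], conjectured by Haviv, Lyubashevsky and Regev. That theorem bounds the squared covering radius of a lattice by three times its second moment. The sections $\theta(z+w)\theta(z-w)$ are classical, and Lin, Lu and Yap [9] have recently used them as a supply of small sections.

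**Theorem 2.4.** *Put*
$$\varepsilon_g=4\cdot10^5\,\frac{(\log g+2)^2}{\sqrt g}.$$
*For every $g$ there are a proper Zariski closed subset $Z_g\subset\mathcal A_g$ and a constant $c(g)$ with the following property. Let $A$ be a principally polarized abelian variety of dimension $g$ over $\overline{\mathbf Q}$ whose moduli point is not in $Z_g$. Then for every power of two $n\ge2$ and every $P\in A(\overline{\mathbf Q})$, we have*
$$\bigl|h_n(P)-\hat h_n(P)-h_n(0)\bigr|\le\varepsilon_g\,h_n(0)+c(g).$$

The proof occupies §§3–5.

*Remark.* Theorem 2.4 is an asymptotic statement: with the constant given, it improves on Theorem 2.3 only for enormous $g$. We do not make $Z_g$ or $c(g)$ explicit, and we do not know the best rate of decay of $\varepsilon_g$. The exceptional set cannot be omitted, by §6.2.

## 3. Preliminaries on lattices

For a positive definite real $g\times g$ matrix $Y$, define the second moment
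$$I(Y)=\int_{\mathbf R^g/\mathbf Z^g}\ \min_{m\in\mathbf Z^g}Y[u+m]\,du .$$
This invariant also appears in the formula of de Jong and Shokrieh [8] for the Faltings height.

Let $b>0$. We call a positive definite matrix $T$ *$b$-large* if, for every $j\geq 1$, its Gram determinant on every sublattice of $\mathbf Z^g$ of rank $j$ is at least $b^j$. Put
$$t=10(\log g+2).$$
The reverse Minkowski theorem [16, Theorem 1.2] states that every $b$-large $T$ satisfies
$$\sum_{m\in\mathbf Z^g}\exp\bigl(-\pi t^2\,T[m]/b\bigr)\le\frac32 .\tag{3.1}$$

**Lemma 3.1.** *If $T$ is $b$-large, then $\operatorname{tr}(TY)\ge\pi b\,t^{-2}I(Y)$ for every positive definite $Y$.*

*Proof.* Put $Q=t^2T/b$. Let $u$ be a centred Gaussian vector with covariance matrix $Q/2\pi$. By Poisson summation, the density of $u$ modulo $\mathbf Z^g$ is
$$\sum_{m\in\mathbf Z^g}\exp(-\pi Q[m])\exp(2\pi i\,{}^tmu).$$
By (3.1) this is at least $1/2$ everywhere. Therefore
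$$\tfrac12I(Y)\le\mathbf E\,\min_mY[u+m]\le\mathbf E\,Y[u]=\frac{\operatorname{tr}(QY)}{2\pi}.\qquad∎$$

## 4. Cusp forms supported on large matrices

Put $\nu(r)=r(r+1)/2$, and let $M_k(\Gamma_r)$ be the space of Siegel modular forms of degree $r$ and weight $k$. We use three classical results.

First, the graded ring of modular forms for $\Gamma_r$ is finitely generated, of dimension $\nu(r)+1$. Each $M_k(\Gamma_r)$ has a basis with rational Fourier coefficients. See [5, Chapter V].

Second, as $k\to\infty$ through sufficiently divisible integers, we have [18, §2]
$$\dim M_k(\Gamma_r)\sim V_r\,k^{\nu(r)},\qquad V_r=2^{(r-1)(r-2)/2}\prod_{i=1}^r\frac{(i-1)!}{(2i)!}|B_{2i}|.\tag{4.1}$$
Here the $B_{2i}$ are the Bernoulli numbers. We put $V_0=1$. Since $|B_{2i}|\ge2\,(2i)!/(2\pi)^{2i}$, we get
$$\frac{V_i}{V_{i-1}}\ge\frac{i!}{(2\pi)^{2i}}\ge\Bigl(\frac i{4\pi^2e}\Bigr)^i\qquad(i\ge1).\tag{4.2}$$

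Third, Minkowski [12] counted the $\mathrm{GL}_j(\mathbf Z)$-classes of positive definite integral $j\times j$ matrices of determinant at most $X$. As $X\to\infty$, their number is asymptotic to
$$W_j\,X^{(j+1)/2},\qquad W_j=\frac2{j+1}\prod_{i=2}^j\pi^{-i/2}\,\Gamma(i/2)\,\zeta(i)\le j^{\nu(j)/2}.\tag{4.3}$$

Now let $f=\sum_Ta_T\exp(2\pi i\operatorname{tr}T\tau)$ be a cusp form of weight $k$ for $\Gamma_g$. Let $S$ be a positive definite half-integral $j\times j$ matrix, and put $r=g-j$. The Fourier–Jacobi coefficient $f_S$ collects the terms for which $S$ is the lower right block of $T$. Let $J_{k,S}$ be the vector space of all the $f_S$, as $f$ varies.

For $r\ge1$, the elements $F(\tau,z)$ of $J_{k,S}$ are Jacobi forms on $\mathfrak H_r\times\mathbf C^{r\times j}$. They have the following properties [20].

(i) They all transform under $\Gamma_r$ with the same factor of automorphy.

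(ii) They are combinations of $\det(2S)^r$ fixed theta functions, with coefficients holomorphic in $\tau$.

(iii) For $\lambda,\mu\in\mathbf Q^{r\times j}$, the *specialization* $\exp\bigl(2\pi i\operatorname{tr}(S\,\tau[\lambda])\bigr)F(\tau,\tau\lambda+\mu)$ is a modular form of weight $k$ for a subgroup of finite index of $\Gamma_r$.

By density, a non-zero $F$ has a non-zero specialization. We need a bound for $\dim J_{k,S}$ that is uniform in $S$.

**Lemma 4.1.** *As $k\to\infty$ through sufficiently divisible integers, we have*
$$\dim J_{k,S}\le\det(2S)^r\,\bigl(V_r+o(1)\bigr)\,k^{\nu(r)},$$
*where the term $o(1)$ is independent of $S$.*

*Proof.* The case $r=0$ is trivial. Suppose $r\ge1$, and put $N=\nu(r)$.

By Noether normalization, there are forms $u_0,\dots,u_N$ of one even weight $d$ such that the ring of modular forms for $\Gamma_r$ is finite over $\mathbf C[u_0,\dots,u_N]$. Put $s_i=u_i/u_0$ and $\mathcal K=\mathbf C(s_1,\dots,s_N)$. Let $\mathcal F$ be the field of modular functions for $\Gamma_r$, and put $e=[\mathcal F:\mathcal K]$. For $k=dl$, the Hilbert polynomial and (4.1) give
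$$e\binom{l+N}N\sim V_r\,k^N .$$

We first show that any $\det(2S)^r+1$ elements of $J_{k,S}$ are linearly dependent over $\mathcal F$. By (ii) they are dependent over the meromorphic functions on $\mathfrak H_r$. Take a shortest relation, and normalize one coefficient to be 1. By (i) and uniqueness, its coefficients are $\Gamma_r$-invariant. By (iii) and Cramer's rule, they are quotients of modular forms of equal weight for a subgroup of finite index. They therefore lie in $\mathcal F$.

It follows that the $\mathcal K$-span of $J_{k,S}$ has a basis $F_1,\dots,F_\rho\in J_{k,S}$ with $\rho\le e\det(2S)^r$. It remains to prove that
$$\dim J_{k,S}\le\rho\binom{l+N}N .$$

Write each $F\in J_{k,S}$ as $\sum_ia_i(F)F_i$ with $a_i(F)\in\mathcal K$. Choose a point $s^0\in\mathbf C^N$ at which all the $a_i(F)$ are regular. If the inequality fails, there is an $F\ne0$ for which every $a_i(F)$ vanishes to order at least $l+1$ at $s^0$.

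Choose a specialization, denoted by a star, with $F^*\ne0$. Then
$$F^*/u_0^l=\sum_ia_i(F)\,F_i^*/u_0^l .$$
By (iii), the forms $F^*$ and $F_i^*$ are integral over $\mathbf C[u_0,\dots,u_N]$. Thus each of $F^*/u_0^l$ and $F_i^*/u_0^l$ is a root of a monic polynomial whose $p$-th coefficient lies in $\mathbf C[s_1,\dots,s_N]$ and has degree at most $pl$.

Consequently, every extension of the valuation $\mathrm{ord}_{s^0}$ takes a value at least $l+1$ on $F^*/u_0^l$. Let $m$ be the degree of this element over $\mathcal K$. Its norm is then a non-zero polynomial of degree at most $ml$ that vanishes to order at least $m(l+1)$ at $s^0$. This is impossible. ∎

**Proposition 4.2.** *Let $g\ge2$. For arbitrarily large even $k$, there is a non-zero cusp form of weight $k$ for $\Gamma_g$, with rational Fourier coefficients $a_T$, such that $a_T=0$ unless $T$ is $b$-large, where $b=k\sqrt g/1200$.*

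*Proof.* The cusp forms have codimension at most $\dim M_k(\Gamma_{g-1})$ in $M_k(\Gamma_g)$. They therefore form a space of dimension $(V_g+o(1))k^{\nu(g)}$.

For each $j=1,\dots,g$, we impose $f_S=0$ for one $S$ in each class of positive definite half-integral $j\times j$ matrices with $\det S\le b^j$. The coefficient $a_T$ depends only on the $\mathrm{GL}_g(\mathbf Z)$-class of $T$. Moreover, $b$-largeness can be tested on primitive sublattices. So these conditions imply the required vanishing. They are also defined over $\mathbf Q$.

We now count them. Put $r=g-j$ and
$$e_j=\nu(g)-\nu(r)=\nu(j)+jr=\sum_{i=r+1}^g i .$$
The matrix $2S$ is integral, of determinant at most $(2b)^j$. By (4.3) and Lemma 4.1, the number of linear conditions coming from $j$ is at most
$$(1+o(1))\,W_j(2b)^{\nu(j)}\,(2b)^{jr}\,V_rk^{\nu(r)}\le(1+o(1))\Bigl(\frac g{600}\Bigr)^{e_j}V_r\,k^{\nu(g)} .$$

We have $i\log(g/i)\le g/2$ for $1\le i\le g$, and $e_j\ge jg/2$. Hence $\sum_{i=r+1}^gi\log(g/i)\le e_j$. By (4.2),
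$$\frac{V_g}{V_r}\ge\Bigl(\frac g{4\pi^2e^2}\Bigr)^{e_j}\ge\Bigl(\frac g{300}\Bigr)^{e_j}.$$
The total number of conditions is therefore at most $(1+o(1))\,V_gk^{\nu(g)}\sum_j2^{-e_j}$. The $e_j$ are distinct integers, all at least 2, so $\sum_j2^{-e_j}\le1/2$. For large $k$ a non-zero solution exists. ∎

*Remark.* The conditions with $j=1$ are those counted by Tai [18]. Results in the opposite direction, limiting how many Fourier coefficients can vanish, are given by Poor and Yuen [15].

## 5. The general principally polarized abelian variety

In this section the polarization is principal. We write $\theta=\theta^1_0$ and $\Theta=\Theta_2$. For $\tau\in\mathfrak H_g$ and $z\in\mathbf C^g$, with imaginary parts $Y$ and $y$, put
$$\ell(z)=\log|\theta(z)|-\pi Y^{-1}[y],\qquad \phi(z)=\log\|\Theta(z)\|-2\pi Y^{-1}[y].$$
These functions are periodic under $\mathbf Z^g+\tau\mathbf Z^g$.

By the theta transformation formula, $\phi+\frac14\log\det Y$ is invariant under the action of $\Gamma_g$ on pairs $(\tau,z)$. On Siegel's fundamental domain $\mathfrak F_g$, the eigenvalues of $Y$ are bounded below by a positive number depending only on $g$. See [7] for both facts.

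### 5.1. An archimedean estimate

**Lemma 5.1.** *There is a constant $C$, depending only on $g$, such that for all $\tau\in\mathfrak F_g$ and $z\in\mathbf C^g$ we have*
$$-2\pi I(Y)-C\le\phi(z)\le C,\qquad \phi(0)\ge-C .$$

*Proof.* The constants $C_i$ below depend only on $g$. Termwise estimates of the theta series give $\phi\le C_1$. They also give $\log|\theta(z)|\le C_2$ for $\|y\|\le\sqrt g+2$.

The mean of $\theta$ over $\mathbf R^g/\mathbf Z^g$ is 1, so there is a real point $x_0$ with $|\theta(x_0)|\ge1$. By (2.4),
$$\ell(z+w)+\ell(z-w)\le\phi(z)+\phi(w)\le\phi(z)+C_1 .\tag{5.1}$$
Taking $z=0$ and $w=x_0$ gives $\phi(0)\ge-C_1$.

Now put
$$\rho(y)=\int_{[0,1]^g}\log|\theta(x+iy)|\,dx .$$
This function is even. It is convex because $\log|\theta|$ is plurisubharmonic and periodic. Hence $\rho\ge\rho(0)$.

On the ball of radius $\sqrt g+2$ around $x_0$, the function $C_2-\log|\theta|$ is non-negative and superharmonic. Its mean over this ball is thus at most $C_2$. The ball contains all points $x+iy$ with $x\in x_0+[0,1]^g$ and $\|y\|\le1$. So there is a $y_0$ with $\|y_0\|\le1$ and $\rho(y_0)\ge-C_3$. By convexity,
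$$\rho(0)\ge2\rho(y_0)-\rho(2y_0)\ge-C_4 .$$

Write $w=x+\tau u$, with $x\in[0,1]^g$ and $u$ in the Voronoi cell of $\mathbf Z^g$ for the form $Y$. The mean of $\ell$ on the torus is then
$$\int\bigl(\rho(Yu)-\pi Y[u]\bigr)\,du\ge-\pi I(Y)-C_4 .$$
Averaging (5.1) over $w$ completes the proof. ∎

### 5.2. From one place to all places

The next lemma turns an archimedean inequality into an algebraic identity.

**Lemma 5.2.** *Let $s_1,\dots,s_m,\xi$ be rational functions on an irreducible complex variety, and let $e\ge1$ be an integer. Suppose that $|\xi|\le C\|(1,s_1,\dots,s_m)\|^e$ on a dense Zariski open set. Then there is a relation*
$$\xi^r+\sum_{i=1}^rP_i(1,s_1,\dots,s_m)\,\xi^{r-i}=0,$$
*where $P_i$ is a complex homogeneous polynomial of degree $ei$.*

*Proof.* The points $(\lambda,\lambda s_1,\dots,\lambda s_m,\lambda^e\xi)$, with $\lambda\in\mathbf C^\times$, form a constructible set. It is dense for the usual topology in its Zariski closure $Z$. In coordinates $(S,X)=(S_0,\dots,S_m,X)$, we therefore have $|X|\le C\|S\|^e$ on $Z$.

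By the Nullstellensatz, a power $X^r$ lies in the ideal $(S_0,\dots,S_m)$ of the coordinate ring of $Z$. This ring is graded by $\deg S_i=1$ and $\deg X=e$. The component of degree $er$ of the resulting identity is the required relation. ∎

We apply this on the universal abelian variety with theta level structure, for $g\ge2$. This is a quasi-projective quotient of $\mathfrak H_g\times\mathbf C^g$. Consider two products of theta functions and Siegel modular forms with the same factor of automorphy. Their quotient is a rational function on this variety [5], [7].

### 5.3. Proof of Theorem 2.4

By Theorem 2.3 and Corollary 2.2, it suffices to prove that $D_2\le\varepsilon_gH_2+O_g(1)$ outside a proper closed subset of $\mathcal A_g$. If $\varepsilon_g\ge3/2$, this follows from (2.7). We therefore suppose that $\varepsilon_g<3/2$.

*Choice of parameters.* Take $f$, $k$ and $b$ as in Proposition 4.2, and put
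$$q=\Bigl\lfloor\frac{\pi b}{8t^2}\Bigr\rfloor,\qquad \varepsilon=\frac{2k}{3q}.$$
As $k\to\infty$, the number $\varepsilon$ tends to $6400\,t^2/(\pi\sqrt g)$, which is less than $0.51\,\varepsilon_g$. We fix $k$ so large that $\varepsilon\le\frac23\varepsilon_g<1$. In particular, $3q>2k$.

Let $Z_g$ be the zero locus of $f$. From now on, implied constants depend only on $g$ and on this choice of $f$.

*The archimedean inequality.* By Lemma 3.1, we have $\operatorname{tr}(TY)\ge8qI(Y)$ whenever $a_T\ne0$. For $\tau\in\mathfrak F_g$ it follows that
$$|f(\tau)|\le e^{-8\pi qI(Y)}\sum_T|a_T|\,e^{-\pi\operatorname{tr}(TY)}\ll e^{-8\pi qI(Y)} .$$
Together with Lemma 5.1, this gives
$$|f(\tau)|\,\|\Theta(2z)\|^q\,\|\Theta(0)\|^{3q-2k}\ll\|\Theta(z)\|^{4q},\qquad |f(\tau)|\ll\|\Theta(0)\|^{2k}.\tag{5.2}$$
In the first inequality, the exponential factors in the definition of $\phi$ cancel. In each inequality, the two sides transform in the same way under $\Gamma_g$. So (5.2) holds on all of $\mathfrak H_g\times\mathbf C^g$.

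*Algebraic relations.* For $a,a'\in G_2$, put
$$\xi_{a,a'}=f(\tau)\,\theta^2_a(2z)^q\,\theta^2_{a'}(0)^{3q-2k}.$$
By (5.2) and Lemma 5.2, each $\xi=\xi_{a,a'}$ satisfies an identity
$$\xi^r+\sum_{i=1}^rP_i(\Theta(z))\,\xi^{r-i}=0,\tag{5.3}$$
with $P_i$ homogeneous of degree $4qi$.

In the same way, $f$ satisfies a monic equation whose $i$-th coefficient is homogeneous of degree $2ki$ in $\Theta(0)$. Both $f$ and the theta constants have rational Fourier coefficients. Applying a $\mathbf Q$-linear projection $\mathbf C\to\mathbf Q$, we may assume that this last equation has rational coefficients.

*Specialization.* Let $A$ be defined over $\overline{\mathbf Q}$, with $f(\tau)\ne0$, and let $z$ represent $P\in A(\overline{\mathbf Q})$. Choose an algebraic basis of the fibre of $L^2$ at $P$, and use the isomorphism $[2]^*L^2\simeq L^8$. By §2.1 there are $\lambda\in\mathbf C^\times$ and non-zero algebraic vectors $\mathbf x,\mathbf y,\mathbf w$ such that
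$$\Theta(0)=c_A\,\mathbf x,\qquad\Theta(z)=c_A\lambda\,\mathbf y,\qquad\Theta(2z)=c_A\lambda^4\,\mathbf w .$$
The equation for $f$ shows that $f_A=f(\tau)/c_A^{2k}$ is a non-zero algebraic number.

By homogeneity, (5.3) holds with $\Theta(z)$ replaced by $\mathbf y$ and $\xi_{a,a'}$ replaced by $f_A\,w_a^q\,x_{a'}^{3q-2k}$. These quantities are all algebraic. The equation therefore remains true after we apply a fixed $\overline{\mathbf Q}$-linear projection $\mathbf C\to\overline{\mathbf Q}$ to the coefficients of the $P_i$.

We have now obtained finitely many monic equations with algebraic coefficients, independent of $A$ and $P$. At every place $v$ they give
$$\log|f_A|_v+q\log\|\mathbf w\|_v+(3q-2k)\log\|\mathbf x\|_v\le4q\log\|\mathbf y\|_v+C_v ,$$
where $\sum_v\epsilon_vC_v=O(1)$.

*Conclusion.* When we sum over $v$, the term containing $f_A$ disappears by the product formula. Dividing by $q$, we find
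$$h_2(2P)\le4h_2(P)-3(1-\varepsilon)H_2+O(1)\qquad\text{for all }P\in A(\overline{\mathbf Q}).$$
Tate's telescoping sum now gives
$$\hat h_2(P)\le h_2(P)-(1-\varepsilon)H_2+O(1).$$
Hence $D_2\le\varepsilon H_2+O(1)$, as required. ∎

## 6. Examples

### 6.1. Elliptic curves

Let $g=1$, with the principal polarization. Write $\Theta_2/c_A=(X_0,X_1)$, and let $(x_0,x_1)$ be its value at the origin. The numbers
$$u_1=x_0^2+x_1^2,\qquad u_2=x_0^2-x_1^2,\qquad u_3=2x_0x_1$$
are the squares of the three normalized even theta constants. In particular, they are non-zero.

Applying (2.4) to $\tau$ and to $\tau+1$ gives the duplication formulas
$$x_0X_0(2P)\pm x_1X_1(2P)=\frac{\bigl(X_0(P)^2\pm X_1(P)^2\bigr)^2}{x_0^2\pm x_1^2}.$$
Let $R_1,R_2,R_3$ be points with images $(1:0)$, $(1:1)$ and $(1:i)$. Duplication acts on their coordinate vectors by
$$\lambda(1,0)\mapsto\frac{\lambda^4}{u_1u_2}(x_0,-x_1),\qquad \lambda(1,1)\mapsto\frac{4\lambda^4}{u_1u_3}(x_1,x_0),\qquad \lambda(1,i)\mapsto\frac{4\lambda^4}{u_2u_3}(x_1,-x_0).$$
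It sends each of $\mu(x_0,-x_1)$ and $\mu(x_1,\pm x_0)$ to $\mu^4(x_0,x_1)$. Hence $4R_j=0$, and the scalar factors on the right above have canonical norm 1 at every place.

The three numbers $4\phi_{2,v}(R_j)$ are therefore
$$\log|u_1u_2|_v,\qquad\log|u_1u_3|_v,\qquad\log|u_2u_3|_v,$$
except that at finite places one adds $-2\log|2|_v$ to the last two.

At infinite places we have $\sum_j|u_j|^2=2\|(x_0,x_1)\|^4$. At finite places we have $\max_j|u_j|_v\ge|2|_v\|(x_0,x_1)\|_v^2$. It follows that
$$4\min_j\phi_{2,v}(R_j)\le\log|u_1u_2u_3|_v-2\phi_{2,v}(0)+\begin{cases}\frac12\log\frac32&\text{if }v\mid\infty,\\ -3\log|2|_v&\text{otherwise.}\end{cases}$$

We now use the approximation argument of [1]. The function $\phi_{2,v}$ depends only on the image of the point in $\mathbf P^1$, and it vanishes for almost all $v$. Suppose that $i\in K$. By weak approximation on $\mathbf P^1(K)$, the sum $\sum_v\epsilon_v\min_j\phi_{2,v}(R_j)$ is a limit of values of $\Delta_2$.

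The product formula and (2.7) then give, for every elliptic curve over $\overline{\mathbf Q}$,
$$-\tfrac12h_2(0)-1.04\ \le\ \inf\,(h_2-\hat h_2)\ \le\ -\tfrac12h_2(0)+0.58 .$$

### 6.2. Products of elliptic curves

Let $A=E_1\times\dots\times E_g$, with $\tau$ diagonal. Then $\Theta_n$ is the Segre product of the maps attached to the factors, so $h_n$ and $\hat h_n$ are additive. By §6.1, we have $D_2\ge\frac32H_2-0.58\,g$. Corollary 2.2 then gives $D_n\ge\frac3nH_n-4\gamma$. Together with the lower bound of Theorem 2.3, this yields
$$\Bigl|\,\inf\,(h_n-\hat h_n)-\Bigl(1-\frac3n\Bigr)h_n(0)\Bigr|\le4g\log2 .$$

Since $h_n(0)$ is unbounded on such products, the coefficient $1-3/n$ is optimal for every $g$ and $n$. This completes the proof of Theorem 2.3. It also shows that $Z_g$ must contain all such products of large height as soon as $\varepsilon_g<3/2$.
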